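\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\CR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CZ}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Quantization of focus-focus singularities]{Geometric quantization of focus-focus singularities, one fiber at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miranda, Presas, and Solha gave a formula for the cohomology of Kostant's sheaf of flat sections near a focus-focus fiber. This article gives a short proof which needs no resolution of that sheaf, no singular Poincar\'e lemma, and no K\"unneth formula. Modulo its circle action the fiber is a circle or a line, marked at the nodes, and its contribution is the ordinary cohomology of this curve relative to the marked points. The quantization of almost toric $4$-manifolds follows. We obtain the original formula in every case but one, the non-compact fiber with a single node, where we show that it is false and prove a corrected statement. We also show that the contribution of a compact fiber does not depend on the holonomy around the pinched torus.
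\end{abstract}

\maketitle

\section{Introduction}

In Kostant's approach, a symplectic manifold with a real polarization is quantized by the cohomology of the sheaf $\J$ of leafwise flat sections of a pre-quantum line bundle. \'Sniatycki \cite{Sni} showed that for a regular fibration by tori this cohomology counts Bohr--Sommerfeld fibers. Hamilton \cite{Ha} found that elliptic singularities add nothing to the count, while Hamilton and Miranda \cite{HaMi} found that hyperbolic ones add infinite dimensional spaces.

Focus-focus singularities were treated by Miranda, Presas, and Solha. Their main theorem \cite[theorem 5.2]{MPS} concerns a saturated neighborhood $V$ of a focus-focus fiber with $n$ nodes. It states that the quantization $\Q(V)$ vanishes if the fiber is not Bohr--Sommerfeld, and that otherwise
\begin{equation}\label{formula}
\Q(V)\cong C^\infty(\CR;\CC)^{n_f} \ , \qquad
n_f=\begin{cases} n & \text{for a compact fiber,}\\ n-1 & \text{for a non-compact fiber.}\end{cases}
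\end{equation}
Their proof, the only one known to us, is a Mayer--Vietoris argument. It relies on a fine resolution of $\J$ at singular points, on a Poincar\'e lemma and a vanishing result of Solha \cite{Solha}, and on the K\"unneth formula of Miranda and Presas \cite{MiPr}. The later work of Mir and Miranda \cite{MiMi} changes the model so as to remove the infinite dimensional terms.

In this article we restrict $\J$ to a single fiber before computing anything. There it is zero at the nodes and locally constant elsewhere, so its cohomology is a matter of elementary topology. Each cylinder running from a node to a node contributes one copy of the space of germs of smooth functions of one variable, and there are $n_f$ such cylinders. A partition of unity on the base then leads from fibers to neighborhoods. The argument handles any number of nodes at once, and it also gives the formula for almost toric manifolds \cite[theorem 6.1]{MPS}.

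The computation shows that two points of the original statement need care. First, with the definition given in \cite{MPS}, every focus-focus fiber is Bohr--Sommerfeld, so the vanishing clause holds vacuously. If one asks instead for a flat section over the whole pinched torus, that clause is false. Second, \eqref{formula} fails when $n_f=0$: the linear model is a counterexample, and the vanishing holds only in the limit over shrinking neighborhoods. Both points are proved in section \ref{examples}. In all other cases we prove \eqref{formula} as stated, that is, as an isomorphism of vector spaces, and for every open neighborhood of the fiber.

Some ingredients have earlier sources. That the holonomy of a circle action forces flat sections to vanish is due to Rawnsley \cite{JHR}; it was used at elliptic points in \cite{Ha} and at focus-focus points in \cite{Solha}. Localization on Bohr--Sommerfeld fibers goes back to \cite{Sni}, and a Leray spectral sequence is used for toric models in \cite{Ha}. The geometry of the circle action and of its quotient is taken from Zung \cite{Zu}.

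\section{Main definitions}

\subsection{Singular Lagrangian fibrations}

Throughout, $(M,\omega)$ is a symplectic $4$-manifold and $F:M\to N$ is a singular Lagrangian fibration. Thus $N$ is a topological surface, possibly with boundary, covered by charts in which $F=(f_1,f_2)$ is an integrable system. Hamiltonian vector fields are given by $\imath_{X_f}\omega=-\ud f$, and $S^1=\CR/2\pi\CZ$.

We consider non-degenerate singular points without hyperbolic components. By the normal form theorem \cite{El,MiZu,VuWa}, such a point is the center of a Darboux chart in which, up to a local diffeomorphism of $\CR^2$, the map $F$ is one of
\begin{equation*}
\begin{array}{ll}
(x_1^2+y_1^2,\ x_2) \ , \quad (x_1^2+y_1^2,\ x_2^2+y_2^2) & \text{(elliptic),}\\[2pt]
(x_1y_1+x_2y_2,\ x_1y_2-x_2y_1) & \text{(focus-focus, or \emph{node}).}
\end{array}
\end{equation*}
Each model has a Hamiltonian circle action which preserves $F$ and fixes the origin. In the elliptic models it rotates $(x_1,y_1)$. At a node, put $z=x_1+ix_2$ and $w=y_1+iy_2$. Then $F=\bar zw$, and the action is $(z,w)\mapsto(\e^{it}z,\e^{it}w)$, with Hamiltonian $\operatorname{Im}\bar zw$.

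A \emph{focus-focus fiber} is a connected fiber $\ell_f$ whose singular set consists of $n\geq1$ nodes. As in \cite{MPS}, a neighborhood of $\ell_f$ carries a Hamiltonian circle action which preserves $F$ and is the above rotation, up to direction, near each node. This is automatic for compact fibers \cite[section 4]{Zu}, and is part of the setting for non-compact ones. The action is free on the regular part of $\ell_f$, because stabilizers are constant along its components and each component approaches a node. The Hamiltonian $\mu$ of the action is constant on $\ell_f$, and we take this constant to be $0$.

The quotient $\{\bar zw=0\}/S^1$ consists of two half-lines joined at their endpoints. Hence $\ell_f/S^1$ is a connected topological $1$-manifold. It is a circle if $\ell_f$ is compact, and a line otherwise.

\subsection{Real geometric quantization}

Fix a complex line bundle $L$ over $M$ with a connection $\nabla$ of curvature $-i\omega$. The polarization is spanned by $X_{f_1}$ and $X_{f_2}$, and its \emph{leaves} are the orbits of these vector fields.

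\begin{definition}
A smooth local section $s$ of $L$ is flat if $\nabla_{X_{f_1}}s=\nabla_{X_{f_2}}s=0$. Flat sections form a sheaf $\J$, and the quantization of an open set $V\subset M$ is the vector space $\Q(V)=\bigoplus_{k\geq0}H^k(V;\J)$.
\end{definition}

The next definition is the one adopted in \cite[definition 2.8]{MPS}.

\begin{definition}\label{BS}
A leaf is Bohr--Sommerfeld if $L$ has a nowhere zero parallel section along it. A fiber is Bohr--Sommerfeld if all of its leaves are.
\end{definition}

For a subset $A\subset M$, the symbol $\J|_A$ denotes the inverse image sheaf. Its stalks are those of $\J$, so they consist of germs of sections defined on open subsets of $M$. Its cohomology is written $H^k(A;\J)$. For closed $A$, this is the direct limit of $H^k(V;\J)$ over the open neighborhoods $V$ of $A$ \cite[section II.10]{Br}.

We write $\E_d$ for the ring of germs of smooth complex-valued functions at a point of $\CR^d$.

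\section{Preliminary results}

This section recalls two textbook facts and proves three elementary lemmas.

\subsection{From fibers to open sets}

The following can be found in \cite[chapters II and IV]{Br} or \cite[chapter II]{KS}. Let $f:X\to Y$ be a continuous map of locally compact metrizable spaces, and $\mathcal G$ a sheaf on $X$.
\begin{itemize}
\item \emph{Base change.} The stalk of $R^qf_!\mathcal G$ at $y$ is $H^q_c(f^{-1}(y);\mathcal G)$.
\item \emph{Leray spectral sequence.} One has $H^p_c(Y;R^qf_!\mathcal G)\Rightarrow H^{p+q}_c(X;\mathcal G)$. If $f$ is proper, then $f_!=f_*$, and there is also such a sequence without compact supports.
\end{itemize}

\begin{lemma}\label{localize}
Let $V\subset M$ be open, and put $V_b=V\cap F^{-1}(b)$.
\begin{enumerate}
\item The restriction $H^k_c(V;\J)\to H^k_c(V_b;\J)$ is onto for every $b\in N$.
\item Suppose that $F:V\to U$ is proper, with $U\subset N$ open, and that $H^k(V_b;\J)=0$ for all $b$ outside a closed discrete subset $S$ of $U$. Then restriction gives $H^k(V;\J)\cong\prod_{b\in S}H^k(V_b;\J)$.
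\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $\mathcal R^k=R^kF_!(\J|_V)$ has stalks $H^k_c(V_b;\J)$. Bump functions in the charts of $N$ give partitions of unity $\{\rho_j\}$, subordinate to any open cover, with each $\rho_j\circ F$ smooth. Multiplication by $\rho_j\circ F$ preserves flatness. So every $\mathcal R^k$ is a fine sheaf, and has no higher cohomology with or without compact supports.

The Leray spectral sequence therefore identifies $H^k_c(V;\J)$ with the compactly supported sections of $\mathcal R^k$. Every germ extends to such a section after multiplication by a bump function, which proves (1). In the proper case it identifies $H^k(V;\J)$ with all the sections of $\mathcal R^k$ over $U$, which proves (2).
\end{proof}

\subsection{Flat sections at singular points}

\begin{lemma}\label{singular}
Suppose that a connected open subset of $M$ has a non-trivial circle action which preserves $F$, fixes a point $p$, and has a Hamiltonian $\mu$ with $\mu(p)=0$. Then the holonomy along the orbit of $x$ is $\e^{2\pi i\mu(x)}$, and $\J_p=0$. In particular, the stalks of $\J$ vanish at nodes and at elliptic points.
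\end{lemma}

\begin{proof}
The orbits through a path from $p$ to $x$ sweep out a disk of symplectic area $2\pi\mu(x)$, bounded by the orbit of $x$. This gives the holonomy.

Let $s$ be a flat section on an invariant neighborhood of $p$. Orbits of regular points lie in leaves, so $(\e^{2\pi i\mu}-1)s=0$ at all regular points, and then everywhere by continuity. The set $\{\mu\notin\CZ\}$ is dense, since $\ud\mu$ vanishes only on the nowhere dense set of fixed points. Thus $s=0$.
\end{proof}

\subsection{Flat sections along regular leaves}

\begin{lemma}\label{regular}
On the regular part of a fiber $F^{-1}(b)$, the sheaf $\J$ is locally constant, with stalk the ring $\E_2$ of germs at $b$. Let $\gamma_c\subset F^{-1}(c)$ be a smooth family of loops of regular points, for $c$ near $b$. Then the monodromy along $\gamma_b$ is multiplication by the germ of $c\mapsto\operatorname{hol}(\gamma_c)$.
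\end{lemma}

\begin{proof}
Near a regular point, $F$ is a projection $D\times B\to D$, with $D$ and $B$ disks. The slices $\{c\}\times B$ are Lagrangian, so $\nabla$ has no curvature along them. Take a nowhere zero section over $D\times\{0\}$ and transport it along the radii of $B$. This gives a nowhere zero flat section $\sigma$, and the flat sections are, locally, exactly the products $(g\circ F)\sigma$ with $g$ smooth. Hence $\J$ is the constant sheaf $\E_2$ on $\{b\}\times B$. Continuing a flat germ along $\gamma_b$ amounts to parallel transport along all the nearby loops $\gamma_c$, which gives the monodromy.
\end{proof}

\section{Contribution from focus-focus fibers}

Let $\ell_f=F^{-1}(b)$ be a focus-focus fiber with $n$ nodes, and let $n_f$ be as in \eqref{formula}. We begin with the cohomology along $\ell_f$ itself.

\begin{theorem}\label{fiber}
The fiber $\ell_f$ is Bohr--Sommerfeld, and
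\begin{equation*}
\varinjlim_{V\supset\ell_f}H^k(V;\J)=H^k(\ell_f;\J)\cong
\begin{cases}\E_1^{\,n_f} & \text{if } k=2 \ ,\\ 0 & \text{otherwise.}\end{cases}
\end{equation*}
Moreover, the natural map $H^2_c(\ell_f;\J)\to H^2(\ell_f;\J)$ is onto.
\end{theorem}

\begin{proof}
Let $\pi:\ell_f\to\Gamma=\ell_f/S^1$ be the quotient map, which is proper, and let $Z\subset\Gamma$ consist of the images of the $n$ nodes. The components of $\Gamma\setminus Z$ are open intervals, which we call edges. The leaves in $\ell_f$ are the nodes and the cylinders over the edges. The fundamental group of each cylinder is generated by an orbit, which has trivial holonomy by lemma \ref{singular}. So $\ell_f$ is Bohr--Sommerfeld.

Let $\gamma\subset\ell_f$ be a free orbit. Choose a local section $c\mapsto x(c)$ of $F$ with $x(b)\in\gamma$, and put $m(c)=\mu(x(c))$. At $x(b)$ the form $\ud\mu$ is non-zero and vanishes along the fiber, so $m$ is a coordinate function vanishing at $b$. By lemmas \ref{singular} and \ref{regular}, $\J|_\gamma$ is locally constant with stalk $\E_2$ and monodromy $\e^{2\pi im}$. Its $H^0$ and $H^1$ are therefore the kernel and cokernel of multiplication by $\e^{2\pi im}-1$ on $\E_2$. This germ is $m$ times a unit, so Hadamard's lemma gives
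\begin{equation}\label{orbit}
H^1(\gamma;\J)\cong\E_2/(m)\cong\E_1 \ , \qquad H^q(\gamma;\J)=0\quad\text{for }q\neq1 \ .
\end{equation}

At the nodes $\J$ is zero, by lemma \ref{singular}. Base change now shows that $R^q\pi_*(\J|_{\ell_f})$ vanishes for $q\neq1$, and that for $q=1$ it vanishes on $Z$. Over an edge, $\pi$ is a trivial circle bundle and $\J$ is locally constant, so $R^1\pi_*(\J|_{\ell_f})$ is constant there with stalk $\E_1$. It is thus isomorphic to the constant sheaf $\E_1$ on $\Gamma\setminus Z$, extended by zero. The Leray spectral sequence gives
\begin{equation}\label{key}
H^k(\ell_f;\J)\cong H^{k-1}(\Gamma,Z;\E_1) \ ,
\end{equation}
and likewise with compact supports.

The right-hand side is the ordinary cohomology of a circle or a line relative to $n\geq1$ points. Each bounded edge contributes one copy of $\E_1$ in degree one, represented by compactly supported classes. An unbounded edge contributes nothing. There are $n$ bounded edges on the circle and $n-1$ on the line.
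\end{proof}

We now pass to a fixed neighborhood. For compact $\ell_f$, call a neighborhood $V=F^{-1}(D)$ \emph{saturated} if $F$ is proper over the open disk $D$ and all the other fibers in $V$ are regular tori which are not Bohr--Sommerfeld. By \cite[section 3]{Zu} and lemma \ref{discrete} below, such neighborhoods exist after replacing $M$ by a neighborhood of $\ell_f$.

\begin{theorem}\label{main}
Let $V$ be an open neighborhood of $\ell_f$.
\begin{enumerate}
\item If $\ell_f$ is compact and $V$ is saturated, then $H^2(V;\J)\cong\E_1^{\,n}$, and $H^k(V;\J)=0$ for $k\neq2$.
\item If $n_f\geq1$, then $\Q(V)\cong C^\infty(\CR;\CC)^{n_f}$ as vector spaces, whether or not $\ell_f$ is compact or $V$ is saturated.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $T$ be a regular torus fiber. By lemma \ref{regular}, $\J|_T$ is locally constant, with monodromies $h_1,h_2\in\E_2$ along a basis of cycles. Its cohomology is that of the cellular cochain complex
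\begin{equation}\label{koszul}
\E_2\xrightarrow{\ g\mapsto((h_1-1)g,\,(h_2-1)g)\ }\E_2^{\,2}\xrightarrow{\ (g_1,g_2)\mapsto(h_1-1)g_2-(h_2-1)g_1\ }\E_2 \ .
\end{equation}
If $T$ is not Bohr--Sommerfeld, some $h_j-1$ is a unit, and this complex has no cohomology. So $\ell_f$ is the only fiber in $V$ with non-zero cohomology. Lemma \ref{localize}(2) gives $H^k(V;\J)\cong H^k(\ell_f;\J)$, and theorem \ref{fiber} applies.

(2) The spaces $\E_1$ and $C^\infty(\CR;\CC)$ have the cardinality $\mathfrak c$ of the continuum, and both contain the linearly independent family $\{\e^{tx}\}_{t\in\CR}$. Hence $\E_1^{\,n_f}$ and $C^\infty(\CR;\CC)^{n_f}$ both have dimension $\mathfrak c$, and are isomorphic. In the situation of (1) this ends the proof.

In general, the composite $H^2_c(V;\J)\to H^2_c(\ell_f;\J)\to H^2(\ell_f;\J)$ is onto, by lemma \ref{localize}(1) and theorem \ref{fiber}. It factors through $H^2(V;\J)$, so $\dim\Q(V)\geq\mathfrak c$. Conversely, every class in $H^k(V;\J)$ is represented by a \v{C}ech cocycle on a countable open cover. There are $\mathfrak c$ such covers, with at most $\mathfrak c$ cochains on each, so $\dim\Q(V)\leq\mathfrak c$.
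\end{proof}

\begin{remark}
The isomorphism in (2) is not canonical, and the natural answer is the space of germs in (1). Indeed, in (1) every function on $D$ that vanishes near $b$ annihilates $H^2(V;\J)$. So this group is not isomorphic, as a module over the functions on $D$, to a sum of copies of the smooth functions on the line $\{\mu=0\}\subset D$.
\end{remark}

\section{Semitoric systems and almost toric manifolds}

In this section $F:M\to N$ is proper, has connected fibers, and has only elliptic and focus-focus singular points. This covers closed almost toric $4$-manifolds \cite{LeSy} and semitoric systems \cite{Vu}. The normal forms show that the elliptic points of a fiber form an open and closed subset of it. Each fiber is therefore a regular torus, a focus-focus fiber, or made up of elliptic points.

Let $BS_r\subset N$ be the image of the regular Bohr--Sommerfeld fibers. Let $BS_f$ be the image of the focus-focus fibers, all of which are Bohr--Sommerfeld, and let $n(b)$ be the number of nodes over $b\in BS_f$.

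Near a regular torus there are action-angle coordinates, with actions $(a_1,a_2)$ vanishing on it. By Stokes' theorem, the holonomies along the two angle cycles are
\begin{equation}\label{actions}
h_j(a)=h_j(0)\,\e^{2\pi ia_j} \ , \qquad j=1,2 \ .
\end{equation}

\begin{lemma}\label{discrete}
The set $BS_r\cup BS_f$ is closed and discrete in $N$.
\end{lemma}

\begin{proof}
The normal forms and properness show that $BS_f$ is locally finite. By \eqref{actions}, $BS_r$ does not accumulate at a regular value.

In a small invariant chart around an elliptic point, the Hamiltonian $\frac12(x_1^2+y_1^2)$ takes values in $(0,1)$ at all regular points. By lemma \ref{singular}, no Bohr--Sommerfeld torus meets this chart. By properness, $BS_r$ does not accumulate at an elliptic value.

Finally, let $b\in BS_f$. Work over a small disk around $b$, with the coordinates $(c_1,c_2)$ given by the normal form at one node, and $|c_2|<1$. Then $\mu=\pm c_2\circ F$, so the Bohr--Sommerfeld tori lie in $\mu^{-1}(0)$. The reduced surface $\Sigma=(\mu^{-1}(0)\setminus\{\text{nodes}\})/S^1$ has finite symplectic area. Away from the nodes this follows from relative compactness. Near a node it holds because every orbit with $\bar zw$ real meets the plane $x_2=y_2=0$.

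Two Bohr--Sommerfeld tori over $(t,0)$ and $(t',0)$, with $0<t<t'$, project to circles bounding an annulus in $\Sigma$. Principal circle bundles over an annulus are trivial, so the annulus lifts to $\mu^{-1}(0)$. Both boundary loops of the lift have trivial holonomy, so its area is a positive multiple of $2\pi$. There are thus finitely many such tori with $t>0$, and likewise with $t<0$.
\end{proof}

\begin{theorem}\label{global}
The groups $H^k(M;\J)$ vanish for $k\neq2$, and
\begin{equation*}
\Q(M)=H^2(M;\J)\cong\prod_{b\in BS_r}\CC\ \times\prod_{b\in BS_f}\E_1^{\,n(b)} \ .
\end{equation*}
In particular, for closed $M$ there is an isomorphism of vector spaces
\begin{equation*}
\Q(M)\cong\bigoplus_{b\in BS_r}\CC\ \oplus\bigoplus_{b\in BS_f}C^\infty(\CR;\CC)^{n(b)} \ .
\end{equation*}
\end{theorem}

\begin{proof}
By lemmas \ref{localize}(2) and \ref{discrete}, it is enough to know the cohomology along each fiber. On an elliptic fiber $\J$ is zero, by lemma \ref{singular}. Focus-focus fibers are covered by theorem \ref{fiber}. Tori which are not Bohr--Sommerfeld have no cohomology, by \eqref{koszul}.

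On a Bohr--Sommerfeld torus, \eqref{actions} shows that $h_j-1$ is $a_j$ times a unit. Then \eqref{koszul} is the Koszul complex of a regular sequence, by Hadamard's lemma. Its only cohomology is $\E_2/(a_1,a_2)\cong\CC$, in degree two.

For closed $M$ the products are finite, and $\E_1\cong C^\infty(\CR;\CC)$ as vector spaces.
\end{proof}

\section{Four dimensional examples}\label{examples}

The two examples below justify the qualifications made in the introduction.

\subsection{The linear model}

Let $M=\CC^2$ and $F=\bar zw$. The fiber $F^{-1}(0)$ is non-compact and has one node, so $n_f=0$.

\begin{proposition}\label{counter}
For every open set $W\subset\CC^2$ containing the origin, $H^1(W;\J)\neq0$.
\end{proposition}

\begin{proof}
Choose $\varepsilon>0$ such that the orbit $\gamma$ of $(\varepsilon,\varepsilon)$ lies in $W$. It suffices to find a class in $H^1(\CC^2;\J)$ with non-zero restriction to $\gamma$, since this restriction factors through $H^1(W;\J)$.

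Let $D\subset\CC\setminus\{0\}$ be a disk centered at $\varepsilon^2=F(\gamma)$, and take $g\in C^\infty_c(D)$ with $g(\varepsilon^2)=1$. With $\theta=\arg z$, the map $(F,\log|z|,\theta)$ identifies $F^{-1}(D)$ with $D\times\CR\times S^1$. Cover $\CC^2$ by the open sets
\begin{equation*}
A=\{F\in D,\ |\theta|<1\} \ , \qquad A'=\CC^2\setminus\{F\in\operatorname{supp}g,\ \theta=0\} \ .
\end{equation*}
As in lemma \ref{regular}, there is a nowhere zero flat section $\sigma$ on $A$. On $A\cap A'$, define $s=(g\circ F)\sigma$ where $\theta>0$, and $s=0$ where $\theta\leq0$. This section is smooth and flat, because $g\circ F$ vanishes near every point of $A\cap A'$ with $\theta=0$. So it is a \v{C}ech $1$-cocycle.

The cover cuts $\gamma$ into two arcs with two overlaps, and $s$ equals $(g\circ F)\sigma$ on one overlap and $0$ on the other. Since $\mu=0$ on $\gamma$, the computation \eqref{orbit} applies with $m(c)=\operatorname{Im}c$. Up to a unit, the class of $s$ in $H^1(\gamma;\J)\cong\E_2/(m)$ is that of $g$. It is non-zero because $g(\varepsilon^2)=1$.
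\end{proof}

Thus \eqref{formula} fails for every neighborhood of this fiber. The correct statement for $n_f=0$ is theorem \ref{fiber}: each cohomology class vanishes on some smaller neighborhood of the fiber.

Taking $W$ to be a small ball also shows that the vanishing of $H^1(W;\J)$, which the original proof draws from \cite[theorems 4.1 and 4.2]{MPS}, does not hold. The proofs above make no use of it.

\subsection{Pinched tori and K3 surfaces}

A small saturated neighborhood $V$ of a compact focus-focus fiber has fundamental group $\CZ$ \cite[section 3]{Zu}. It is generated by a loop in $\ell_f$ that passes once through each node. This loop lies in no leaf, so definition \ref{BS} puts no condition on its holonomy $\lambda$. The discussion of nodal slides in \cite{MPS} suggests a stricter notion, in which $\ell_f$ is Bohr--Sommerfeld only if $\lambda=1$.

Tensoring $L|_V$ with a flat line bundle gives another pre-quantum line bundle, and can give $\lambda$ any value in $U(1)$. Theorem \ref{main} applies to all of these bundles, and $\Q(V)\cong\E_1^{\,n}$ for each. Under the stricter notion, then, a fiber which is not Bohr--Sommerfeld still contributes an infinite dimensional space.

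For instance, an almost toric K3 surface has $24$ nodes \cite{LeSy}. If it is pre-quantized with $r$ regular Bohr--Sommerfeld fibers, theorem \ref{global} gives
\begin{equation*}
\Q(K3)\cong\CC^r\oplus\E_1^{\,24} \ ,
\end{equation*}
wherever the nodes lie in the base. No nodal slide makes this space finite dimensional.

\end{document}
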